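\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\coarse}{\mathrm{coarse}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strong approximation for stacky curves via weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
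We give a short proof of a theorem of Santens: on a tame stacky curve of genus $g<1$ over a global field, one finite \'etale torsor accounts for every failure of strong approximation, and so does the Brauer group when the geometric fundamental group is abelian. The main step, strong approximation for weighted projective lines, is reduced to one formula and weak approximation in the ground field. The torsor is constructed directly, without uniformizing stacky curves or computing their fundamental groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a stacky curve over a global field $k$. Although $X$ is proper, a rational point of $X$ need not extend to an integral point of a proper model. \emph{Strong approximation}, the density of the image of $X(k)$ in $X(\A_k)$, is therefore a much stronger property than weak approximation for the coarse moduli space.

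Bhargava and Poonen \cite{BP} proved the integral Hasse principle in genus $g<\frac12$ and showed that it can fail in genus $\frac12$. Christensen \cite{Chr} constructed the topology on $X(\A_k)$ and obtained strong approximation away from one place for $g<\frac12$. Santens then treated the whole range $g<1$, with no place removed. The purpose of this paper is to give a simpler proof of his theorem \cite[Thm.~1.1]{San}.

\begin{theorem}[Santens]\label{thm:main}
Suppose that $X$ is a tame stacky curve of genus $g<1$ over a global field $k$.
\begin{enumerate}
\item There are a finite \'etale group scheme $G$ over $k$ and a $G$-torsor $\pi:Y\to X$ for which $X(k)$ has dense image in the descent set $X(\A_k)^{\pi}$.
\item If the geometric fundamental group of $X$ is finite abelian, then $X(k)$ has dense image in the Brauer-Manin set $X(\A_k)^{\Br}$.
\end{enumerate}
\end{theorem}

The two sets are defined in \S\ref{sec:prelim}. The arithmetic core of the theorem is the following special case, see \cite[Thm.~1.2]{San}.

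\begin{theorem}[Santens]\label{thm:weighted}
If $n,m$ are coprime positive integers which are invertible in $k$, then the weighted projective line $\Proj(n,m)$ satisfies strong approximation over $k$.
\end{theorem}

The proof in \cite[\S3]{San} corrects the two coordinates of a point in turn. It needs two auxiliary places and three applications of strong approximation for $\A^1$, followed by weak approximation. We instead take any point $[a:b]$, $b\neq0$, which meets the finitely many approximation conditions, and replace it by
\[
[a+s^n:b]=[1+as^{-n}:bs^{-m}].
\]
Here $s$ is small at the places where we approximate, and large at the finitely many other places where $a$ is not integral or $b$ is not a unit. At each remaining place one of the two expressions is integral, whatever $s$ is. So $s$ can be found by weak approximation, and the strong approximation theorem for $\A^1$ is never used.

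The geometric part of the proof also becomes more elementary. In \cite{San} the torsor comes from the results of Behrend and Noohi \cite{BN} on uniformization and fundamental groups, which have to be carried over to positive characteristic. We obtain it from an exact sequence of diagonalizable groups in one case, and from the classical finite subgroups of $\PGL_2$ in the other.

Several ideas are taken from earlier work. The strategy of passing to the twists of a cover is that of \cite{San}, and polyhedral covers were used in this way by Beukers \cite{Beu} for generalized Fermat equations; see also Wei \cite{Wei} for Campana points. Descending a cover with the help of an unramified rational point is a device of Coombes and Harbater \cite{CH}, and a form of it appears in \cite{San}. We deduce (2) from (1) by the duality argument of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, as Santens does, and claim no novelty for that step.

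There are also toric relatives of Theorem \ref{thm:weighted}. Moerman \cite{Moe} treats split toric root stacks, using a squarefree refinement of strong approximation. For open subsets of toric varieties over number fields, strong approximation with no place removed is studied by Chen \cite{Che}, Wei, Xu and Zhu \cite{WXZ} and Wang \cite{Wan}. Closest to our argument are Chen's use of lines in open subsets of projective space, and the weighted rational curves of \cite[Lemma~5.1]{Wan}, which serve there to describe chains of rational curves.

\subsection*{Structure}
In \S\ref{sec:prelim} we fix the definitions needed to read Theorem \ref{thm:main}. We prove Theorem \ref{thm:weighted} and construct the torsor in \S\ref{sec:curves}, and finish the proof of Theorem \ref{thm:main} in \S\ref{sec:obstructions}.

The complement in \S\ref{sec:genus} is not part of this proof. It shows that the hypothesis $g<1$ may be omitted from Theorem \ref{thm:main}(2). We do not revisit the results of \cite{San} on the elementary obstruction.

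\subsection*{Conventions}
Throughout, $k$ is a global field of characteristic $p\geq0$ with separable closure $k_s$. The condition ``prime to $p$'' is empty if $p=0$. Points of stacks are taken up to isomorphism, and cohomology and fundamental groups are \'etale. By \emph{weak approximation} we mean the density of $k$ in $\prod_{v\in S}k_v$ for every finite set of places $S$.

\section{Preliminaries}\label{sec:prelim}
In this section $X$ is a separated Deligne-Mumford stack of finite type over $k$.

\subsection{Adelic points}
We use the topology of \cite{Chr} on the sets $X(k_v)$. It is functorial in $X$ and is the usual one for schemes. If $\mathcal X$ is a separated finite type model of $X$ over a ring of $S$-integers, then $X(\A_k)$ is the restricted product of the $X(k_v)$ with respect to the open subsets $\mathcal X(\cO_v)$, for any choice of $\mathcal X$ \cite[Prop.~13.0.2]{Chr}. Morphisms spread out to models, so they are continuous on adelic points.

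Put $\Br X:=H^2(X,\G_m)$. The set $X(\A_k)^{\Br}$ consists of those $(x_v)_v\in X(\A_k)$ with $\sum_v\inv_vA(x_v)=0$ for all $A\in\Br X$. It contains the image of $X(k)$ by global reciprocity.

\subsection{Torsors and their twists}
Let $G$ be a finite \'etale group scheme over $k$ and $\pi:Y\to X$ a $G$-torsor. For a field $K\supset k$ and $x\in X(K)$, write $[Y](x)\in H^1(K,G)$ for the class of the fiber over $x$. Each $c\in H^1(k,G)$ gives a \emph{twist} $\pi_c:Y_c\to X$, which becomes isomorphic to $\pi$ over $k_s$, see \cite[\S2.2]{Sko}. Its fiber over $x$ is the scheme of isomorphisms between the torsors $c_K$ and $\pi^{-1}(x)$. Hence
\begin{equation}\label{eq:lift}
x\in\pi_c(Y_c(K))\iff [Y](x)=c_K.
\end{equation}
In particular the image of $X(k)$ lies in the \emph{descent set}
\[
X(\A_k)^{\pi}:=\bigcup_{c\in H^1(k,G)}\pi_c(Y_c(\A_k)).
\]

\section{Stacky curves}\label{sec:curves}
\subsection{Signatures}
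A \emph{stacky curve} $X$ is a one-dimensional Deligne-Mumford stack over $k$ which is smooth, proper, geometrically connected and generically a scheme. For a geometric point $P$ of the coarse moduli space $X_{\coarse}$, let $e_P$ be the order of the stabilizer above $P$. The point $P$ is \emph{stacky} if $e_P>1$, and $X$ is \emph{tame} if all $e_P$ are prime to $p$.

We need one structural fact, see \cite[Lemma~5.3.10]{VZB} and \cite[Lemma~7]{BP}. If $X$ is tame, then $X_{\coarse}$ is a smooth proper curve, the stacky points are defined over $k_s$, and $X$ is the root stack of $X_{\coarse}$ with order $e_P$ at each stacky point $P$. Thus $X_{\coarse}$ and the function $P\mapsto e_P$ determine $X$.

The \emph{signature} of $X$ lists the genus $g_{\coarse}$ of $X_{\coarse}$ and the orders $e_P$ of the stacky points; we allow extra entries equal to $1$. The \emph{genus} of $X$ is $g:=g_{\coarse}+\frac12\sum_P(1-1/e_P)$. The inequality $g<1$ therefore says that the signature is either $(0;e,f)$ with $e\neq f$, or occurs in the first row of the following table.
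\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\text{signature}&(0;e,e)&(0;2,2,e)&(0;2,3,3)&(0;2,3,4)&(0;2,3,5)\\ \hline
2-2g&2/e&1/e&1/6&1/12&1/30\\
\Gamma&\Z/e\Z&D_e&A_4&S_4&A_5
\end{array}
\end{equation}
The groups $\Gamma$ will be used in Lemma \ref{lem:klein}. Here $D_e$ is dihedral of order $2e$.

\subsection{Weighted projective lines}
The stack $\Proj(n,m)$ is the quotient of $\A^2\setminus\{0\}$ by the $\G_m$-action $t\cdot(x,y)=(t^nx,t^my)$, so that $\Proj(1,1)=\Proj^1$. We write $[x:y]$ for the image of $(x,y)$. The same quotient defines an integral model, on which $[x:y]$ is an $\cO_v$-point whenever $x,y\in\cO_v$ and one of them is a unit.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $S$ be a non-empty finite set of places, including the archimedean ones and those dividing $nm$. Given non-empty open sets $W_v\subset\Proj(n,m)(k_v)$ for $v\in S$, we need a rational point which lies in each $W_v$ and is integral outside $S$.

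By Hilbert's Theorem 90 every $k_v$-point has the form $[x:y]$, so the preimage of $W_v$ in $k_v^2$ is open and non-empty. Weak approximation gives $(a,b)\in k\times k^\times$ with $[a:b]\in W_v$ for all $v\in S$. Let $T$ be the finite set of $v\notin S$ with $(a,b)\notin\cO_v\times\cO_v^\times$. For $s\in k^\times$ consider the rational point
\begin{equation}\label{eq:curve}
P_s:=[a+s^n:b]=[1+as^{-n}:bs^{-m}].
\end{equation}
By weak approximation we can take $s$ so small at each $v\in S$ that $P_s\in W_v$, and so large at each $v\in T$ that
\begin{equation}\label{eq:large}
|as^{-n}|_v<1\quad\text{and}\quad|bs^{-m}|_v<1.
\end{equation}
Let $v\notin S$. If $v\in T$ or $|s|_v>1$, then \eqref{eq:large} holds, and the second expression in \eqref{eq:curve} shows that $P_s$ is integral at $v$. Otherwise $a+s^n\in\cO_v$ and $b\in\cO_v^\times$, and the first expression shows it.
\end{proof}

\begin{remark}
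The map $s\mapsto P_s$ extends to a morphism $\Proj^1\to\Proj(n,m)$ which sends $0$ to $[a:b]$ and $\infty$ to the everywhere integral point $[1:0]$. It moves the problem to $\Proj^1$, where weak and strong approximation coincide.
\end{remark}

\subsection{Covers}
We now construct the torsor, first for the signatures missing from \eqref{eq:table}.

\begin{lemma}\label{lem:unequal}
Let $X$ be a tame stacky curve of signature $(0;e,f)$ with $e\neq f$. Write $e=rn$ and $f=rm$ with $n,m$ coprime. Then there is a $\mu_r$-torsor $\Proj(n,m)\to X$. In particular $X\cong\Proj(n,m)$ if $r=1$.
\end{lemma}
\begin{proof}
There is at least one stacky point, and each one is rational because it is singled out by its order. So $X$ is the root stack of $\Proj^1_k$ with order $e$ at $[1:0]$ and order $f$ at $[0:1]$. By the definition of a root stack, a morphism to $X$ consists of line bundles $L,M$, respective sections $x,y$ without common zeros, and an isomorphism $L^{\otimes f}\cong M^{\otimes e}$; the underlying map to $\Proj^1$ is $[x^f:y^e]$. In other words
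\[
X=[(\A^2\setminus\{0\})/H],\qquad H:=\{(\lambda,\nu)\in\G_m^2:\lambda^f=\nu^e\}.
\]
As $n$ and $m$ are coprime, the sequence
\[
1\to\G_m\xrightarrow{\,t\mapsto(t^n,t^m)\,}H\xrightarrow{\,(\lambda,\nu)\mapsto\lambda^m\nu^{-n}\,}\mu_r\to1
\]
is exact. Hence $[(\A^2\setminus\{0\})/\G_m]\to X$ is a $\mu_r$-torsor.
\end{proof}

\begin{lemma}\label{lem:klein}
Let $X$ be a tame stacky curve with $X_{\coarse}=\Proj^1_k$ whose signature occurs in \eqref{eq:table}. Then $X\cong[Y/G]$, where $Y$ is a smooth conic and $G$ is a finite \'etale group scheme over $k$ of order prime to $p$.
\end{lemma}
\begin{proof}
We first work over $k_s$. Let $\Gamma$ be the group given by \eqref{eq:table}. Every prime factor of $|\Gamma|$ divides some $e_P$, so $|\Gamma|$ is prime to $p$. Under this condition each group in the table embeds in $\PGL_2(k_s)$ \cite[Prop.~1.1]{Bea}.

The branch points of $\Proj^1\to\Proj^1/\Gamma\cong\Proj^1$ have the ramification indices listed in the signature. In the first two columns one sees this from the quotient maps $u^e$ and $u^e+u^{-e}$. In the other three the indices $e_i$ are orders of elements of $\Gamma$, hence at most $5$, and Riemann-Hurwitz gives $2-\sum(1-1/e_i)=2/|\Gamma|\leq 1/6$. This rules out at most two branch points, and the second row of the table then determines the $e_i$. The branch points are defined over $k_s$, since the fixed points of a non-trivial element of $\Gamma$ are the two distinct zeros of a binary quadratic form. There are at most three of them, so we can move them to the stacky points of $X$. Writing $k(X)=k(t)$, we obtain a $\Gamma$-extension $F=k_s(u)$ of $k_s(t)$ with ramification index $e_P$ above every point $P$.

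We now descend to $k$. Since $P\mapsto e_P$ is Galois invariant, any conjugate $F'$ of $F$ over $k(t)$ is a Galois extension of $k_s(t)$ with the same tame ramification indices as $F$. By Abhyankar's lemma \cite[X.3.6]{SGA1} the extension $FF'/F$ is then everywhere unramified, so it is trivial because $\Proj^1_{k_s}$ is simply connected. Thus $F/k(t)$ is Galois.

Choose a place of $F$ above a non-stacky point of $\Proj^1(k)$. It is unramified with residue field $k_s$, so its decomposition group $D\subset\Gal(F/k(t))$ maps isomorphically onto $\Gal(k_s/k)$. Hence $F^D\otimes_kk_s=F$, and $F^D$ is the function field of a smooth conic $Y$ over $k$. Let $G$ be the \'etale group scheme given by $\Gamma$, with $D$ acting by conjugation. The action of $\Gamma$ on $Y_{k_s}$ is then Galois equivariant, so it comes from an action of $G$ on $Y$. The tame stacky curve $[Y/G]$ has the same coarse moduli space and the same orders $e_P$ as $X$, so it is isomorphic to $X$.
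\end{proof}

\section{The descent and Brauer-Manin obstructions}\label{sec:obstructions}
Theorem \ref{thm:main} holds trivially if $X(\A_k)=\emptyset$, so we assume that $X(\A_k)\neq\emptyset$. The Hasse principle for conics then gives $X_{\coarse}\cong\Proj^1_k$. Let $\pi:Y\to X$ be the $G$-torsor provided by Lemma \ref{lem:unequal} or Lemma \ref{lem:klein}. In both cases $Y$ is geometrically connected and $G$ has order prime to $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Every twist $Y_c$ with an adelic point is a weighted projective line. Indeed, in the case of Lemma \ref{lem:unequal} it is a tame stacky curve of signature $(0;n,m)$ with $n\neq m$ coprime, so it is $\Proj(n,m)$ by the same lemma. In the case of Lemma \ref{lem:klein} it is an everywhere locally soluble conic, so it is $\Proj(1,1)$. By Theorem \ref{thm:weighted} the image of $Y_c(k)$ is dense in $Y_c(\A_k)$. Since $\pi_c$ is continuous, $\pi_c(Y_c(\A_k))$ lies in the closure of the image of $X(k)$.
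\end{proof}

For the second part we use the following piece of the Poitou-Tate sequence \cite[Thm.~I.4.10]{Mil}. Let $G$ be finite \'etale and commutative of order prime to $p$, and put $\hat G:=\Hom(G,\G_m)$. A family of classes $c_v\in H^1(k_v,G)$, unramified for almost all $v$, comes from $H^1(k,G)$ if and only if
\begin{equation}\label{eq:PT}
\sum_v\inv_v(\varphi\cup c_v)=0\quad\text{for all }\varphi\in H^1(k,\hat G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
As $Y$ is geometrically connected, $G(k_s)$ is a quotient of $\pi_1(X_{k_s})$. So $G$ is commutative. By part (1) it is enough to show that every $(x_v)_v\in X(\A_k)^{\Br}$ lies in $X(\A_k)^\pi$.

Put $c_v:=[Y](x_v)$. The torsor spreads out to a model of $X$, so $c_v$ is unramified for almost all $v$. Orthogonality of $(x_v)_v$ to the classes $\varphi\cup[Y]\in\Br X$ is exactly \eqref{eq:PT}. Hence the $c_v$ come from some $c\in H^1(k,G)$, and by \eqref{eq:lift} each $x_v$ lifts to a point $y_v\in Y_c(k_v)$. Spread $\pi_c$ out to a finite morphism of models $\mathcal Y_c\to\mathcal X$. For almost all $v$ we have $x_v\in\mathcal X(\cO_v)$, and the fiber over this point is a finite $\cO_v$-scheme, so its $k_v$-point $y_v$ is integral. Thus $(y_v)_v\in Y_c(\A_k)$, as required.
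\end{proof}

\section{Stacky curves with finite fundamental group}\label{sec:genus}
The proof of Theorem \ref{thm:main} is complete. In \cite[Thm.~1.2, Cor.~1.3]{San} the only hypothesis is on the fundamental group, so we record why the bound on the genus is then automatic. Over $\mathbb C$ this is contained in \cite{BN}.

\begin{proposition}
A tame stacky curve $X$ with finite geometric fundamental group has genus $g<1$.
\end{proposition}
\begin{proof}
We work over an algebraic closure of $k$. A finite \'etale cover multiplies $2-2g$ by its degree, so we may assume that $X$ is simply connected. Then $X_{\coarse}$ is simply connected, hence equal to $\Proj^1$. A local system on the complement of the stacky points, whose local monodromy at each $P$ has order dividing $e_P$, extends to $X$ by Abhyankar's lemma and is therefore trivial. Applied to Kummer covers branched at two points, this shows that the $e_P$ are pairwise coprime.

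It suffices to show that there are at most two stacky points. Suppose that $0,\infty,1$ are all stacky, and fix a prime $\ell\neq p$. Choose $\overline{\Q}_\ell^\times$-valued characters $\alpha,\beta,\gamma$ of the tame fundamental group of $\G_m$ of orders $e_0,e_\infty,e_1$, and a character $\rho$ of finite order with $\rho^2=\alpha\gamma/\beta$. The sets $\{1,\alpha\}$ and $\{\rho,\rho\beta\}$ are disjoint, since otherwise $\gamma=\alpha^{\pm1}\beta^{\pm1}$, contrary to coprimality.

To two such disjoint pairs there is attached a hypergeometric local system $\mathcal H$ of rank two on $\Proj^1\setminus\{0,1,\infty\}$. Its local monodromy is $1\oplus\alpha$ at $0$ and $\rho\oplus\rho\beta$ at $\infty$, and at $1$ it is a tame pseudoreflection of determinant $\rho^2\beta/\alpha=\gamma$. See \cite[Thm.~8.4.2]{Kat} for $p>0$ and \cite[\S3]{BH} for $p=0$. The local monodromies of $\mathcal H\otimes\mathcal H^\vee$ then have orders exactly $e_0,e_\infty,e_1$, which contradicts the first paragraph.
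\end{proof}

\end{document}
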